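# A short proof of the Pastori–Spiga theorem on higher amalgamation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pastori and Spiga proved that for every $n\ge2$ there is a stable theory with $k$-uniqueness and $(k+1)$-existence for all $k\le n$, but with neither $(n+1)$-uniqueness nor $(n+2)$-existence. We give a short, self-contained proof. One elementary gluing lemma supplies the completeness of the theory, its imaginaries, its forking relation and all four amalgamation statements. The proof decides $k$-existence and $k$-uniqueness for every $k$ and over every algebraically closed set.

## 1. Introduction

Let $T$ be a complete stable theory with monster model $M$. The closures $\operatorname{acl}$ and $\operatorname{dcl}$ are always taken in $M^{\rm eq}$. Let $\mathcal A$ be the category of small algebraically closed subsets of $M^{\rm eq}$ and elementary maps.

Let $k\ge2$ and $[k]=\{1,\dots,k\}$. A *$k$-amalgamation problem over $E\in\mathcal A$* is a functor $a$ from the proper subsets of $[k]$, ordered by inclusion, to $\mathcal A$, such that $a(\emptyset)=E$ and for each nonempty $s$:

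> **(I)** the images in $a(s)$ of the sets $a(\{i\})$, $i\in s$, are independent over the image of $a(\emptyset)$, and $a(s)$ is the algebraic closure of their union.

A *solution* is an extension of $a$ to all subsets of $[k]$ that still satisfies (I). Two solutions are *isomorphic* if some elementary bijection between their values at $[k]$ commutes with the maps from all $a(s)$, $s\subsetneq[k]$.

The theory has *$k$-existence* over $E$ if every such problem has a solution. It has *$k$-uniqueness* over $E$ if every such problem has at most one solution up to isomorphism. The default base is $E=\operatorname{acl}(\emptyset)$. For $k=1$ there is nothing to amalgamate, and both properties are regarded as true.

**Theorem (Pastori–Spiga [PS]).** *For every $n\ge2$ there is a stable theory that has $k$-uniqueness and $(k+1)$-existence for all $k\le n$, but has neither $(n+1)$-uniqueness nor $(n+2)$-existence.*

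### Previous proofs

The example for $n=2$ is due to Hrushovski and appears in [DKM]. The proof for general $n$ in [PS] uses Gray's results on permutation modules of the infinite symmetric group, Pontryagin duality, and an analysis of closed subgroups of finite index. It then treats the four assertions separately, using a criterion of Hrushovski [H] for uniqueness and a theorem of Goodrick and Kolesnikov for existence.

Goodrick, Kim and Kolesnikov [GKK1, §4] later generalized the examples from $\mathbb Z/2\mathbb Z$ to any finite abelian group, within their theory of $n$-ary polygroupoids. These are the two proofs known to me.

### What is new

We keep the example of [PS] and prove the following, which contains their theorem.

**Theorem 1.** *For every $n\ge2$ there is a totally categorical stable theory $T_n$ such that, for all $k\ge2$:*

1. *$T_n$ has $k$-existence over $\operatorname{acl}(\emptyset)$ if and only if $k\ne n+2$;*
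2. *$T_n$ has $k$-uniqueness over $\operatorname{acl}(\emptyset)$ if and only if $k\ne n+1$;*
3. *$T_n$ has both properties over every other algebraically closed set.*

The main contribution is the proof. Before doing any model theory we prove a lemma on gluing $k$ pieces (Lemma 3), and we then use it three times:

- with $k=1$ it gives completeness and homogeneity;
- with $k=2$ it describes imaginaries and forking;
- with arbitrary $k$ it is Theorem 1, after a change of notation.

No module theory, duality, polygroupoids or general theorems on higher amalgamation are needed. Besides basic facts about monster models, we use only the following textbook facts (see [TZ]).

- A structure interpretable with parameters in an infinite pure set is stable.
- In a stable theory, nonforking extensions exist. Independence is invariant under automorphisms and unaffected by taking algebraic closures. Two sets independent over $E$ meet only inside $\operatorname{acl}(E)$.

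The individual tools are classical. The cone operator in §2 is the usual contraction of a simplex, and Lemma 2 is a Mayer–Vietoris induction written out by hand. Related computations occur in [PS, §§3 and 5]. Minimal supports are a standard route to weak elimination of imaginaries. Links between amalgamation and homology are developed in [GKK2].

## 2. The gluing lemma

An *$m$-set* is a set with $m$ elements. An *$m$-cochain* on a set $X$ is a function from the $m$-subsets of $X$ to $\mathbb F_2$. We index by cardinality rather than dimension, and for $m<0$ the only cochain is $0$. Put
$$(\delta f)(t)=\sum_{x\in t}f(t\setminus\{x\}).$$
Then $\delta\delta=0$, since each term occurs twice. Call $f$ a *cocycle* if $\delta f=0$.

For $v\in X$, define $(h_vf)(w)=f(w\cup\{v\})$ if $v\notin w$, and $(h_vf)(w)=0$ if $v\in w$. Then
$$\delta h_vf=f\qquad\text{for every cocycle }f.\tag{1}$$
At a set $w$ containing $v$ this is immediate. At any other $w$ it is the equation $(\delta f)(w\cup\{v\})=0$.

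In this section we consider a partition
$$X=C\sqcup X_1\sqcup\dots\sqcup X_k\qquad(k\ge0),$$
whose parts may be empty or infinite. A finite subset of $X$ is **thin** if it is disjoint from at least one of $X_1,\dots,X_k$. Subsets of thin sets are thin.

**Lemma 2.** *Suppose $C\ne\emptyset$ or $m\ne k$. If an $m$-cocycle $f$ vanishes on thin sets, then $f=\delta g$ for some $(m-1)$-cochain $g$ that vanishes on thin sets.*

*Proof.* If there is $v\in C$, take $g=h_vf$. This works by (1), because adding $v$ to a thin set keeps it thin.

Now let $C=\emptyset$ and $m\ne k$, and use induction on $k$. If $k=0$, then $X=\emptyset$ and $m\ne0$, so $f=0$. If $X_k=\emptyset$, every finite set is thin, and again $f=0$.

Otherwise pick $v\in X_k$ and put $g_0=h_vf$. Then $\delta g_0=f$, and $g_0$ vanishes on sets that miss one of $X_1,\dots,X_{k-1}$. As $f$ vanishes on subsets of $Y=X\setminus X_k$, the restriction $g_0|_Y$ is an $(m-1)$-cocycle. By induction $g_0|_Y=\delta b$, where $b$ vanishes on subsets of $Y$ that miss one of $X_1,\dots,X_{k-1}$.

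Extend $b$ by zero to $X$ and put $g=g_0+\delta b$. Then $\delta g=f$. On sets that miss $X_k$ the two summands cancel, and on sets that miss another $X_i$ both are zero. ∎

Fix $n\ge2$. Let $K$ be a family of finite subsets of $X$ that is closed under subsets. A **parity structure on $K$** has pairwise disjoint two-element sets $F_w$, called *fibres*, one for each $n$-set $w\in K$. A *lift* of $t\in K$ is a choice of one element of $F_w$ for each $n$-subset $w$ of $t$. The structure assigns a *parity* in $\mathbb F_2$ to every lift of every $(n+1)$-set in $K$, subject to two axioms.

- **(P1)** Changing one element of a lift changes its parity.
- **(P2)** For any lift of an $(n+2)$-set in $K$, the parities of its restrictions to the $(n+1)$-subsets sum to $0$.

If $K$ consists of all finite subsets of $X$, we speak of a parity structure *on $X$*.

Choose a labelling of each fibre, $F_w=\{w\}\times\mathbb F_2$. Axiom (P1) says that the lift $\{(w,\varepsilon_w)\}$ of an $(n+1)$-set $t\in K$ has parity
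$$c(t)+\sum_{w}\varepsilon_w\tag{2}$$
for some function $c$. Axiom (P2) says that $\delta c=0$ on $K$, because each $\varepsilon_w$ is counted twice. Conversely, every such $c$ defines a parity structure by (2).

The *thin part* of a parity structure on $X$ is its restriction to the thin sets. An isomorphism of thin parts is a family of bijections between the fibres over each thin $n$-set that preserves parities over thin $(n+1)$-sets.

**Lemma 3 (gluing).**

**(a)** *If $C\ne\emptyset$ or $k\ne n+2$, every parity structure on the thin sets extends to a parity structure on $X$.*

**(b)** *If $C\ne\emptyset$ or $k\ne n+1$, every isomorphism between the thin parts of two parity structures on $X$ extends to an isomorphism of those structures that is the identity on $X$.*

**(c)** *If $C=\emptyset$ and each $X_i$ is a single point, the conclusion of (a) fails for $k=n+2$, and that of (b) fails for $k=n+1$.*

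*Proof.* (a) Label the given fibres, and extend the resulting function $c$ by zero to all $(n+1)$-sets. The $(n+2)$-cocycle $\delta c$ vanishes on thin sets. By Lemma 2, $\delta c=\delta g$ with $g$ vanishing on thin sets. So $c+g$ is a cocycle that agrees with $c$ on thin sets, and it defines the extension.

(b) Label both structures so that the given isomorphism preserves labels, and let $c,c'$ be their $(n+1)$-cocycles. Then $c+c'$ vanishes on thin sets. By Lemma 2, $c+c'=\delta g$ with $g$ vanishing on thin sets. By (2), the map $(w,\varepsilon)\mapsto(w,\varepsilon+g(w))$ is the required isomorphism.

(c) Here the thin sets are the proper subsets of $X$.

If $k=n+2$, let $c$ be $1$ on exactly one $(n+1)$-set. No $(n+2)$-set is thin, so $c$ defines a parity structure on the thin sets. Any extension to $X$ would violate (P2).

If $k=n+1$, the choices $c(X)=0$ and $c(X)=1$ give two structures with the same thin part. Every fibre lies in that part, so the only possible extension of its identity map is the identity. This does not preserve parity. ∎

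Part (b) also applies to structures on two different sets, once they are identified by a given bijection. Since $n\ge2$, it always applies when $k=1$ or $k=2$.

## 3. The theory

Regard a parity structure on $X$ as a two-sorted first-order structure. One sort is the set $X$ of *vertices*, and the other is the union of the fibres. A binary relation joins each element of $F_w$ to the $n$ vertices in $w$. An $(n+1)$-ary relation holds of the tuples that enumerate a lift of parity $0$. The axioms are first-order.

Let $T_n$ be the theory of parity structures on infinite sets. By Lemma 3(b) with $k=1$ and $C=\emptyset$,
$$\text{parity structures on sets of the same cardinality are isomorphic.}\tag{3}$$
Hence $T_n$ is totally categorical and complete. The model with $c=0$ is interpretable in an infinite pure set with two constants, so $T_n$ is stable. Up to an imaginary sort, this model is the structure of [PS, §6].

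Let $M$ be the monster model and $\Omega$ its vertex set. In this section $A,B,C$ denote small subsets of $\Omega$. Let $M_A$ consist of $A$ and the fibres over its $n$-subsets, and let $G_A=\operatorname{Aut}(M/M_A)$. Fibres are finite, so $M_A\subseteq\operatorname{acl}(A)$. An embedding of parity structures maps each fibre onto a fibre, so the image of an embedding $M_A\to M$ has the form $M_B$.

**Lemma 4.**

**(a)** *Let $\pi$ be a permutation of $\Omega$. Every isomorphism $M_A\to M_{\pi A}$ that acts as $\pi$ on $A$ extends to an automorphism of $M$ that acts as $\pi$ on $\Omega$. In particular, every embedding $M_A\to M$ is elementary, and $G_A$ induces every permutation of $\Omega\setminus A$.*

**(b)** *If $\sigma\in G_C$ and $A\cap B=(\sigma A)\cap B=C$, then some element of $G_B$ agrees with $\sigma$ on $M_A$.*

*Proof.* (a) Apply Lemma 3(b) with $k=1$ to the partition $\Omega=A\sqcup(\Omega\setminus A)$. Its thin sets are the finite subsets of $A$.

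(b) Take $k=2$ and the partition $A\cup B=C\sqcup(A\setminus C)\sqcup(B\setminus C)$. Its thin sets are the finite subsets of $A$ and those of $B$. The maps $\sigma|_{M_A}$ and $\mathrm{id}_{M_B}$ agree on $M_C$. Together they give a bijection $A\cup B\to(\sigma A)\cup B$ and an isomorphism of thin parts. Extend it to $M_{A\cup B}$ by Lemma 3(b), and then to $M$ by (a). ∎

**Lemma 5.**

**(a)** *We have $\operatorname{acl}(A)\cap\Omega=A$. Every $E\in\mathcal A$ satisfies $E=\operatorname{dcl}(M_A)=\operatorname{acl}(A)$, where $A=E\cap\Omega$.*

**(b)** *Let $C\subseteq A\cap B$. Then $M_A$ and $M_B$ are independent over $M_C$ if and only if $A\cap B=C$.*

*Proof.* (a) The first assertion holds because $G_A$ is transitive on $\Omega\setminus A$.

Let $e\in M^{\rm eq}$, and choose a finite $A$ of least size with $e\in\operatorname{dcl}(M_A)$. We claim that $A\subseteq\operatorname{acl}(e)$.

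Suppose instead that some $x\in A$ has infinitely many conjugates over $e$. Then there is an automorphism $\rho$ fixing $e$ with $\rho^{-1}x\notin A$. Put $B=\rho A$ and $C=A\cap B$. Then $e\in\operatorname{dcl}(M_B)$, and $C\subsetneq A$ because $x\notin B$.

Let $\sigma\in G_C$ be arbitrary. By Lemma 4(a), choose $\tau\in G_C$ that moves $A\setminus C$ off the finite set $B\cup\sigma^{-1}B$. Lemma 4(b) applies to both $\tau$ and $\sigma\tau$. So each of them agrees on $M_A$, and hence on $e$, with an element of $G_B$. Since $G_B$ fixes $e$, we get $\tau e=e=\sigma\tau e$, and therefore $\sigma e=e$. Thus $e\in\operatorname{dcl}(M_C)$. This contradicts minimality and proves the claim.

Applying the claim to each $e\in E$ gives
$$E\subseteq\operatorname{dcl}(M_{E\cap\Omega})\subseteq\operatorname{acl}(E\cap\Omega)\subseteq E.$$

(b) Independence implies $A\cap B\subseteq\operatorname{acl}(C)\cap\Omega=C$.

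Conversely, let $A\cap B=C$. Since nonforking extensions exist, there is $\sigma\in G_C$ with $\sigma M_A$ independent from $M_B$ over $M_C$. By the direction just proved, $(\sigma A)\cap B=C$. By Lemma 4(b), $M_A$ and $\sigma M_A$ are conjugate over $M_B$. So $M_A$ is also independent from $M_B$ over $M_C$. ∎

## 4. Proof of Theorem 1

It remains to check that amalgamation problems are exactly the gluing problems of Lemma 3.

By Lemma 5(a), the objects of $\mathcal A$ are the sets $\operatorname{dcl}(M_A)$, and the part of such a set in the two original sorts is $M_A$. An elementary map $\operatorname{dcl}(M_A)\to\operatorname{dcl}(M_B)$ restricts to an embedding $M_A\to M_B$. By Lemma 4(a), each embedding comes from exactly one elementary map. By (3), every parity structure on a small set is isomorphic to some $M_A$.

So $\mathcal A$ is equivalent to the category of parity structures on small, possibly empty, sets, with embeddings as morphisms. We work in the latter category.

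Let $a$ be a $k$-amalgamation problem. Write the vertex set of $a(\emptyset)$ as $C$ and that of $a(\{i\})$ as $C\sqcup X_i$, with the $X_i$ pairwise disjoint. By Lemma 5, condition (I) says exactly that the transition maps identify the vertex set of $a(s)$ with
$$X_s=C\sqcup\bigsqcup_{i\in s}X_i.$$
Indeed, independence says that the images of the $X_i$ are pairwise disjoint, and the closure condition says that there are no further vertices.

Put $X=X_{[k]}$. A finite set $w\subseteq X$ lies in $X_s$ if and only if $s$ contains
$$s(w)=\{i:w\cap X_i\ne\emptyset\}.$$
It is thin if and only if $s(w)\ne[k]$. For each thin $n$-set $w$ and each $s\supseteq s(w)$, use the transition map to identify the fibre over $w$ in $a(s)$ with the one in $a(s(w))$. By functoriality, all transition maps now become inclusions. The parities over a thin $(n+1)$-set $t$ are the same in every $a(s)$ containing $t$, since they agree with those in $a(s(t))$.

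Hence the $a(s)$ are the restrictions to the sets $X_s$ of a single parity structure $P$ on the thin subsets of $X$. Conversely, the restrictions of any such $P$ form a $k$-amalgamation problem.

The same identifications turn a solution into an extension of $P$ to a parity structure on $X$, and every such extension gives a solution. An isomorphism of solutions is an isomorphism of extensions that is the identity on each $a(s)$, $s\subsetneq[k]$. Since $k\ge2$, this means that it is the identity on $X$ and on the thin part.

Finally, the base is $\operatorname{acl}(\emptyset)$ exactly when $C=\emptyset$. So Lemma 3(a) gives all the asserted cases of existence, Lemma 3(b) gives all the asserted cases of uniqueness, and Lemma 3(c) gives the two failures. ∎

For $2\le k\le n$ we have $k\ne n+1$, and for $1\le k\le n$ we have $k+1\ne n+2$. The Pastori–Spiga theorem follows.

## 5. Prescribing the failures

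The same proof realizes any set of failure levels.

**Corollary 6.** *For every $S\subseteq\{2,3,\dots\}$ there is a complete stable theory in which, over $\operatorname{acl}(\emptyset)$ and for $k\ge2$, $k$-uniqueness fails exactly when $k-1\in S$, and $k$-existence fails exactly when $k-2\in S$.*

*Proof.* On one infinite vertex set, put a parity structure for each $n\in S$, each with its own fibre sort. Extensions, and isomorphisms fixing the vertices, are chosen separately for each $n$. So Lemma 3 holds with the exceptional cases $k-2\in S$ in (a) and $k-1\in S$ in (b). For the counterexamples in (c), take $c=0$ in all the other sorts. The cases $k=1,2$ are never exceptional, so §§3 and 4 apply unchanged. ∎

As in [PS], each property here concerns a single value of $k$. Some authors, for example [S], include all smaller values in the definition. The Pastori–Spiga theorem has the same meaning under either convention.

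## References

[DKM] T. de Piro, B. Kim and J. Millar, *Constructing the hyperdefinable group from the group configuration*, J. Math. Log. 6 (2006), 121–139.

[GKK1] J. Goodrick, B. Kim and A. Kolesnikov, *Type-amalgamation properties and polygroupoids in stable theories*, arXiv:1404.1525.

[GKK2] J. Goodrick, B. Kim and A. Kolesnikov, *Amalgamation functors and homology groups in model theory*, arXiv:1105.2921.

[H] E. Hrushovski, *Groupoids, imaginaries and internal covers*, Turkish J. Math. 36 (2012), 173–198.

[PS] E. Pastori and P. Spiga, *Failure of $n$-uniqueness: a family of examples*, arXiv:0909.0589.

[S] B. Schilling, *Transfer of generalized amalgamation in simple theories*, arXiv:2603.01871.

[TZ] K. Tent and M. Ziegler, *A Course in Model Theory*, Lecture Notes in Logic 40, Cambridge University Press, 2012.
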